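\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Dl}{\mathcal{D}_{\mathrm{lin}}}
\newcommand{\hb}{\bar{h}}

\begin{document}
\title{The Degrees of Freedom of Multi-Group Multicast\\ with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a transmitter with $M$ antennas that sends one message to each of $K$ groups of single-antenna receivers and has only delayed channel state information (CSIT). For two groups, we characterize the degrees of freedom (DoF) region whenever $M$ exceeds the size of each group. It equals the region of the two-user channel, with sum DoF $4/3$, so the additional receivers cost nothing. This antenna threshold is sharp for linear schemes. We determine the linear DoF region when $M$ equals the size of the larger group; for two groups of size $M$, the linear sum DoF is $4M^2/(3M^2+1)$. For $M=2$, the threshold is sharp for arbitrary codes as well. Finally, the gain from delayed CSIT does not vanish as the groups grow. For any $M\ge2$ and any group sizes, the sum DoF is at least $8/7$ with two groups, and it tends to its maximum value $M$ as $K\to\infty$, uniformly in the group sizes.
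\end{abstract}

\section{Introduction}
The multiplexing gain of a multi-antenna broadcast channel (BC) depends on what the transmitter knows about the fading. With current channel state information at the transmitter (CSIT), two antennas give two degrees of freedom (DoF) to a pair of receivers. With statistically identical receivers and no CSIT, they give one. Maddah-Ali and Tse \cite{MAT} discovered that feedback is valuable even when it arrives after the channel has changed completely. Their scheme (MAT alignment) reconstructs the interference overheard by each receiver and exchanges it in later slots, which gives the optimal sum DoF $4/3$. The idea has since been carried to multi-antenna receivers \cite{VV}, distributed transmitters \cite{MJS,LAS}, and two receivers with an additional common message \cite{WV}.

In many downlinks, however, each message is addressed to a \emph{group} of receivers \cite{JC}. The same model describes the finite-state compound BC, where the members of a group stand for the possible states of one receiver. With current CSIT, this model is well studied. Weingarten, Shamai and Kramer \cite{WSK} conjectured that its DoF collapse to one as the groups grow, and interference alignment later disproved the conjecture \cite{GJW,MA}.

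Much less is known with delayed CSIT. Messages wanted by several receivers do appear in \cite{MAT}, but there every subset of a given size has its own message, and the exchange draws on all of them. Serving the members of a group as separate users is wasteful: for two pairs, MAT alignment then gives a sum DoF of $24/25$, less than time sharing. The closest work is that of Onaran, Gatzianas and Fragouli \cite{OGF} on the packet erasure channel with feedback, which finds the capacity for two groups of two receivers with i.i.d.\ erasures. For the multi-antenna channel, to our knowledge, the DoF region has not been determined even for two pairs, and it has not been known whether the gain survives in large groups.

There are two difficulties: (a) the members of a group overhear different signals, so none of these signals can be exchanged on behalf of the whole group, and (b) when the two messages share a slot, each member is left with its own unknown interference. We address the first by forwarding overheard signals in stages, so that they become known to larger and larger subsets of the group. We address the second by superposing the two messages in every other stage only. What a receiver misses in a shared stage is recovered in the later unshared ones. Our results are as follows.
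\begin{itemize}
\item We characterize the DoF region for two groups, over all codes, when $M$ exceeds both group sizes. It coincides with the two-user region.
\item We give a new outer bound for linear schemes that applies as soon as one group has $M$ members. It is tight when no group is larger than $M$. For $M=2$, we also prove a strict loss for arbitrary codes.
\item We show that the DoF do not collapse, whatever the group sizes. Two antennas give at least $8/7$ DoF to two groups, and $M$ antennas give $M-o(1)$ DoF to many groups.
\end{itemize}
Two questions are not settled here: the exact region when a group has more than $M$ members, and whether nonlinear codes can lower the antenna threshold when $M\ge3$.

Section II gives the model and Section III states the results. Section IV illustrates the schemes, Section V describes them in general, and Section VI proves the outer bounds. Section VII concludes.

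\textbf{Notation}: Bold letters denote vectors and matrices, and channel vectors are rows. Logarithms are in base 2. We use repeatedly that a nonzero polynomial in independent Gaussian variables is almost surely (a.s.) nonzero.

\section{System Model}
\subsection{Multi-Group Multicast Channel}
The transmitter has $M\ge2$ antennas. The single-antenna receivers form disjoint groups $\Gc_1,\dots,\Gc_K$ of sizes $J_1,\dots,J_K\ge1$. In slot $t$, Receiver $i$ observes
\begin{equation}
y_i(t)=\bm h_i(t)\bm x(t)+z_i(t),
\end{equation}
where $\bm h_i(t)\in\CC^{1\times M}$. All channel coefficients and noise samples are independent standard complex Gaussian variables. Over a block of $n$ slots, the input satisfies $\frac1n\sum_t\E\|\bm x(t)\|^2\le P$. We write $\Hc^t$ for all channel vectors up to slot $t$, and $Y_i^t=(y_i(1),\dots,y_i(t))$.

\subsection{Assumptions and Definitions}
\begin{assumption}[delayed CSIT]
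In slot $t$, the transmitter knows $\Hc^{t-1}$. At the end of the block, every receiver knows $\Hc^n$.
\end{assumption}

The messages $W_k$ are independent and uniform on $[1:2^{nR_k}]$, and $\bm x(t)$ is a function of $(W_1,\dots,W_K,\Hc^{t-1})$. Every $i\in\Gc_k$ estimates $W_k$ from $(Y_i^n,\Hc^n)$. A rate tuple is achievable if the probability that some receiver errs can be made to vanish as $n\to\infty$.

\begin{definition}[DoF region]
The region $\Dc$ is the closure of the set of limits $d_k=\lim_{P\to\infty}R_k(P)/\log P$ of achievable rate tuples. The sum DoF is the maximum of $\sum_kd_k$ over $\Dc$. Each message is counted once, regardless of the size of its group.
\end{definition}

\begin{definition}[linear schemes, as in \cite{LAS}]
A linear scheme sends symbol vectors $\bm u_k\in\CC^{m_k}$ in $n$ slots as $\bm x(t)=\sum_k\bm V_k(t)\bm u_k$, where $\bm V_k(t)$ is a function of $\Hc^{t-1}$. Almost surely, every $i\in\Gc_k$ must be able to compute $\bm u_k$ linearly from its noiseless outputs. The region $\Dl$ is the closure of the set of tuples $(m_1/n,\dots,m_K/n)$.
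\end{definition}

Both regions are convex by time sharing. The following standard fact is proved in Appendix A.
\begin{lemma}\label{lem:lin}
$\Dl\subseteq\Dc$.
\end{lemma}

\section{Main Results}
\begin{theorem}\label{thm:full}
For $K=2$ and $M\ge\max\{J_1,J_2\}+1$, both $\Dc$ and $\Dl$ equal the set of $(d_1,d_2)\in\mathbb R_+^2$ with
\begin{equation}\label{eq:mat}
d_1+\tfrac12d_2\le1,\qquad \tfrac12d_1+d_2\le1 .
\end{equation}
\end{theorem}
\begin{proof}
Achievability is shown in Section V-A. The converse is the two-user bound of \cite{MAT}, applied to one member of each group. We recall its proof in Section VI-A.
\end{proof}

To describe what happens with fewer antennas, define
\begin{equation}
\kappa(M,J)=\begin{cases}\frac12,&J<M,\\[2pt] \frac12+\frac1{2M^2},&J\ge M.\end{cases}
\end{equation}

\begin{theorem}\label{thm:lin}
For $K=2$ and any group sizes, every $(d_1,d_2)\in\Dl$ satisfies
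\begin{equation}\label{eq:lin}
d_1+\kappa(M,J_1)\,d_2\le1,\qquad \kappa(M,J_2)\,d_1+d_2\le1 .
\end{equation}
If $M\ge\max\{J_1,J_2\}$, these inequalities characterize $\Dl$.
\end{theorem}
\begin{proof}
See Section V-A for achievability and Section VI-B for the converse.
\end{proof}

\begin{theorem}\label{thm:all}
For $K=2$, $M=2$ and $J_1\ge2$, every $(d_1,d_2)\in\Dc$ satisfies
\begin{equation}
d_1+\tfrac9{16}\,d_2\le1 .
\end{equation}
\end{theorem}
\begin{proof}
See Section VI-C.
\end{proof}

\begin{remark}
The only point of \eqref{eq:mat} with sum $4/3$ is $(\frac23,\frac23)$. Hence linear schemes reach $4/3$ if and only if $M\ge\max\{J_1,J_2\}+1$. When $M=2$, the same is true of arbitrary codes. This is also the number of antennas that a transmitter with current CSIT needs in order to zero-force each message at all members of the other group.
\end{remark}

\begin{theorem}\label{thm:many}
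Let $K\ge2^\ell$ for an integer $\ell\ge1$. For all group sizes, linear schemes achieve the sum DoF
\begin{equation}\label{eq:many}
\frac{M}{1+(M-1)\left(1-\frac1{2M}\right)^{\ell}} .
\end{equation}
\end{theorem}
\begin{proof}
See Section V-B.
\end{proof}

\begin{remark}
The sum DoF cannot exceed $M$, even if the receivers cooperate. For fixed $M$, Theorem~\ref{thm:many} therefore shows that it converges to $M$ as $K\to\infty$, uniformly in the group sizes. Using only two antennas and $\ell=1$, \eqref{eq:many} gives $8/7$. Table~\ref{tab} collects the bounds for two groups of equal size.
\end{remark}

\begin{table}[htbp]
\caption{Sum DoF for Two Groups of $J$ Receivers}\label{tab}
\centering
\begin{tabular}{c|c|c|c}\hline
Antennas & Achievable & Upper bound, linear schemes & Upper bound, all codes\\\hline
$M\ge J+1$ & $4/3$ & $4/3$ & $4/3$\\
$M=J\ge3$ & $4M^2/(3M^2+1)$ & $4M^2/(3M^2+1)$ & $4/3$\\
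$M=J=2$ & $16/13$ & $16/13$ & $32/25$\\
$3\le M<J$ & $8/7$ & $4M^2/(3M^2+1)$ & $4/3$\\
$2=M<J$ & $8/7$ & $16/13$ & $32/25$\\\hline
\end{tabular}
\end{table}

\section{Achievability: Toy Examples}
By Lemma~\ref{lem:lin}, we may ignore noise and power throughout this section and the next. We call a slot \emph{exclusive} if it carries one message only, and \emph{shared} if it carries both.

\subsection{MAT Alignment Revisited}
Let each group have one member. Two symbols for $\Gc_2$ are sent in an exclusive slot, and $\Gc_1$ overhears a combination $\eta$. The transmitter later sends $\eta$ itself. This second slot can be shared, because $\Gc_1$ is able to cancel it. With one exclusive slot per message and one shared slot, four symbols are delivered in three slots.

\subsection{Two Pairs of Receivers}
Let $M=3$ and $\Gc_1=\{1,2\}$. Six symbols for $\Gc_2$ are sent in three stages of two slots each.
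\begin{itemize}
\item \emph{Stage 0.} Three new symbols are sent per slot. Receivers 1 and 2 overhear $\bm\eta_1\in\CC^2$ and $\bm\eta_2\in\CC^2$.
\item \emph{Stage 1.} The vector $\bm\eta_1$ is sent from two antennas, and Receiver 2 overhears a scalar $\xi_2$. Then $\bm\eta_2$ is sent, and Receiver 1 overhears $\xi_1$.
\item \emph{Stage 2.} The scalars $\xi_1+\xi_2$ and $\xi_1-\xi_2$ are sent.
\end{itemize}
Each member of $\Gc_2$ decodes backward, first $(\xi_1,\xi_2)$, then $(\bm\eta_1,\bm\eta_2)$, and then the six symbols.

Make Stage 0 and the first slot of Stage 2 exclusive. Receiver 1 then knows $\bm\eta_1$, and hence $\xi_2$. From $\xi_1+\xi_2$ it also obtains $\xi_1$. It can thus cancel its interference in the remaining three slots, although one of them carried a signal that was new to it. The same holds for Receiver 2. Treating the other message in the same way, we deliver $12$ symbols in $3+3+3$ slots, and the sum DoF is $4/3$.

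With $M=2$, Stage 0 sends eight symbols in four slots. Two of these slots supply $\bm\eta_1$ and the other two supply $\bm\eta_2$. The later stages are unchanged, and $16$ symbols are delivered in $5+5+3$ slots.

\subsection{Large Groups}
Let $M=2$. Suppose for a moment that the channels of all members of $\Gc_1$ stay the same over two slots, in which $\bm x_1$ and $\bm x_2$ are sent to $\Gc_2$. The single vector $\bm p=\bm x_1-\bm x_2$ then lets every member of $\Gc_2$ decode, and every member of $\Gc_1$ already knows one combination of its two entries.

Create two such vectors for each message, using eight slots in all. Three differences among the four vectors take six more slots to broadcast. They allow every receiver to recover all four vectors, so $16$ symbols are delivered in $14$ slots. The fading never actually repeats, but Section V-B produces the same effect by interpolation.

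\section{Achievability: the General Formulation}
\subsection{Groups of at Most $M$ Receivers}
We first construct a scheme for one message, which we call a \emph{cascade}. Let $\mathcal B$ be the group that wants the message, and let $\mathcal A=\{1,\dots,J\}$ be the other group, with $J\le M$. Let $N$ be a positive multiple of a suitable integer depending only on $J$, so that all counts below are integers.

\subsection*{\underline{Forwarding}}
As in \cite{MAT}, the stages are indexed by the number of unintended receivers to which the transmitted signal is attributed. There are stages $j=0,\dots,J$. Stage $j\ge1$ has $N$ slots. Stage 0 has $N_0$ slots and sends $M_0$ new symbols in each, one per antenna, where
\begin{equation}
(M_0,N_0)=\begin{cases}(J+1,\;N),&J<M,\\ \bigl(J,\;JN/(J-1)\bigr),&J=M.\end{cases}
\end{equation}
In both cases, the number of symbols $m=M_0N_0$ equals the number of slots $N_0+JN$.

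The slots of stage $j$ are divided equally among the subsets $S\subseteq\mathcal A$ of size $j$, and $S$ is called the \emph{label} of the slot. Every nonempty $S$ has a \emph{pool} of scalars. After a slot with label $S$, the transmitter computes the output of the cascade at each $l\in\mathcal A\setminus S$ and adds it to the pool of $S\cup\{l\}$. There is one exception. If $J=M$, one receiver is skipped in each slot of stage 0, and each receiver is skipped equally often.

Stage $j$ thus forwards $(J-j)N$ scalars, divided equally among the pools of the sets of size $j+1$. In stage $j\ge1$, the pool of $S$ is multiplied by a fixed invertible matrix $\bm G_S$. The result is sent in the slots with label $S$, with $J-j+1$ entries per slot on the first $J-j+1$ antennas. This uses up the pool exactly, and it needs only delayed CSIT.

\subsection*{\underline{Backward decoding}}
\begin{lemma}\label{lem:dec}
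Almost surely, every member of $\mathcal B$ recovers the $m$ symbols from its $m$ outputs of the cascade.
\end{lemma}
\begin{proof}
Each slot of stage $J$ carries one scalar, so the last pool is recovered. Suppose that the pools sent in stage $j+1$ are known. In every slot of stage $j$, the number of transmitted entries is one more than the number of forwarded outputs. Together with the receiver's own output, these give a square system with i.i.d.\ Gaussian coefficients. Solving these systems and inverting the matrices $\bm G_S$ gives the pools of stage $j$, or the symbols if $j=0$.
\end{proof}

\subsection*{\underline{Interference cancellation}}
Declare the even stages $j<J$ exclusive and the odd stages shared. If $J$ is even, declare half of the slots of stage $J$ exclusive and the other half shared. There are then $(J+1)N/2$ shared slots, and the number of exclusive slots is
\begin{equation}\label{eq:count}
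N_0+\frac{(J-1)N}{2}=\kappa(M,J)\,m .
\end{equation}
The next lemma shows that this one choice of slots serves all members of $\mathcal A$ at once.

\begin{lemma}\label{lem:cancel}
The matrices $\bm G_S$ can be chosen so that, almost surely, every member of $\mathcal A$ can compute all of its $m$ outputs of the cascade linearly from its outputs in the exclusive slots.
\end{lemma}
\begin{proof}
See Appendix B.
\end{proof}

\subsection*{\underline{Achievability analysis}}
Take one cascade for each message, with $m_1$ and $m_2$ symbols. Choose their parameters $N$ so that they have the same number of shared slots. Merge the two sequences of slots, keeping the order within each, by identifying their $s$-th shared slots for every $s$. In these slots the two signals are added.

A member of $\Gc_1$ observes the exclusive slots of the second cascade without any contribution from the first. By Lemma~\ref{lem:cancel}, it computes its interference in all shared slots and subtracts it. By Lemma~\ref{lem:dec}, it then decodes. The same holds for $\Gc_2$. By \eqref{eq:count}, the total length is
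\begin{equation}
n=m_1+\kappa(M,J_1)\,m_2=\kappa(M,J_2)\,m_1+m_2 .
\end{equation}
Thus $(m_1/n,m_2/n)$ meets both constraints in \eqref{eq:lin} with equality. The other nonzero vertices, $(1,0)$ and $(0,1)$, are achieved with a single antenna. This proves achievability in Theorems~\ref{thm:full} and~\ref{thm:lin}.

\subsection{Groups of Arbitrary Size}
We serve $K=2^\ell$ groups and ignore any others. Let $J_\Sigma$ be the total number of receivers in these groups. Let $q$ be a multiple of $M(M-1)$, and let $\mathcal Q$ be the set of $q$-th roots of unity. A \emph{packet} is a vector of $M$ linear forms in the symbols.

\begin{definition}[stock]
Let $S$ be a union of groups. A stock for $S$ is a collection of packets, each with a tag $\omega=(\bm\omega_i)_{i\notin S}$ made of row vectors $\bm\omega_i\in\mathcal Q^M$. All possible tags occur equally often, and every receiver $i\notin S$ can compute $\bm\omega_i\bm p$ for every packet $\bm p$ with tag $\omega$.
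\end{definition}

\subsection*{\underline{Virtual channels}}
The following lemma replaces the fading of the unintended receivers by values on a fixed grid. It applies the monomial construction of Cadambe and Jafar \cite{CJ} to signals that have already been received. Asymptotic alignment was combined with delayed CSIT, for the interference channel, in \cite{CSG}.

\begin{lemma}\label{lem:virtual}
Let $\Gamma=q^{M(J_\Sigma-J_k)}$ and $L=M\Gamma/(M-1)$. In at most $L+J_\Sigma M\Gamma/q$ slots, the transmitter can send $ML$ symbols for $\Gc_k$ and create a stock of $\Gamma$ packets for $\Gc_k$. Almost surely, every member of $\Gc_k$ can recover these symbols from the stock and its own outputs.
\end{lemma}
\begin{proof}
Send vectors $\bm x_1,\dots,\bm x_L$ of new symbols in $L$ slots. Let $\theta_t=(\bm h_i(t))_{i\notin\Gc_k}$, regarded as a point with $M(J_\Sigma-J_k)$ coordinates. Consider the $\Gamma$ monomials $\mu$ in these coordinates with all exponents at most $q-1$. There are also $\Gamma$ tags, and the matrix $[\mu(\omega)]$ is a Kronecker product of Fourier matrices. It is invertible, so there are unique packets $\bm p_\omega$ with
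\begin{equation}\label{eq:quad}
\sum_\omega\mu(\omega)\,\bm p_\omega=\sum_{t=1}^L\mu(\theta_t)\,\bm x_t\qquad\text{for all }\mu .
\end{equation}

Fix $i\notin\Gc_k$, and suppose that $\mu$ has exponent at most $q-2$ in each of the $M$ coordinates of Receiver $i$. Apply \eqref{eq:quad} to the product of $\mu$ with the $a$-th of these coordinates, take the $a$-th entry, and sum over $a$. This gives
\begin{equation}\label{eq:known}
\sum_\omega\mu(\omega)\,\bm\omega_i\bm p_\omega=\sum_{t=1}^L\mu(\theta_t)\,\bm h_i(t)\bm x_t ,
\end{equation}
and Receiver $i$ knows the right-hand side. At most $M\Gamma/q$ monomials violate the condition on the exponents. For each of them, the transmitter sends the left-hand side of \eqref{eq:known} in one extra slot. Inverting $[\mu(\omega)]$, Receiver $i$ obtains every $\bm\omega_i\bm p_\omega$. Doing this for all $i\notin\Gc_k$ makes the packets a stock.

Now fix $i\in\Gc_k$. We must show that if all $\bm p_\omega$ and all $\bm h_i(t)\bm x_t$ vanish, then all $\bm x_t$ vanish. By \eqref{eq:quad}, each of the $M$ coordinate sequences of $(\bm x_t)_t$ lies in the kernel $\mathcal N$ of the $\Gamma\times L$ matrix $[\mu(\theta_t)]$. Distinct monomials are linearly independent functions, so every $\Gamma\times\Gamma$ minor of this matrix is a nonzero polynomial and is a.s.\ nonzero. Hence $\dim\mathcal N=L-\Gamma=L/M$, and a vector of $\mathcal N$ that vanishes in $L/M$ positions is zero.

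The map $(\bm x_t)_t\mapsto(\bm h_i(t)\bm x_t)_t$ from $\mathcal N^M$ to $\CC^L$ is therefore square. Split the slots into $M$ equal parts. If $\bm h_i(t)$ is the $a$-th unit vector throughout the $a$-th part, the map is injective. Its determinant is thus a nonzero polynomial in the channels of Receiver $i$. These are independent of $\mathcal N$, so the map is a.s.\ injective.
\end{proof}

\subsection*{\underline{Merging}}
\begin{lemma}\label{lem:merge}
Let $S$ and $S'$ be disjoint unions of groups, each with a stock of $T$ packets. Without using any slot, the transmitter can form a stock of $2T(1-\frac1{2M})$ packets for $S\cup S'$, from which every receiver in $S\cup S'$ can recover both original stocks.
\end{lemma}
\begin{proof}
Let $\rho$ be a primitive $M$-th root of unity, and let $\sigma$ multiply the $a$-th entry of a vector by $\rho^{a-1}$. Since $M$ divides $q$, the map $\sigma$ permutes $\mathcal Q^M$. Each of its orbits is a basis of $\CC^{1\times M}$, because it forms the product of a Fourier matrix and an invertible diagonal matrix.

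Fix the part $\tau$ of the tag that belongs to the receivers outside $S\cup S'$. Among the packets of the first stock with this $\tau$, all tag values on $S'$ occur equally often. Split these packets into $M$-tuples whose tags form an orbit of $\sigma$ acting on all receivers of $S'$ simultaneously. Split the packets of the second stock with this $\tau$ in the same way, using the receivers of $S$. The numbers of tuples agree, so we can pair them.

From each resulting set of $2M$ packets, pick one packet $\bm p_*$. Put the $2M-1$ differences $\bm p-\bm p_*$ into the new stock, with tag $\tau$. A receiver outside $S\cup S'$ knows the same combination of all $2M$ packets, and hence knows that combination of each difference. All values of $\tau$ occur equally often, so the result is a stock.

A receiver $i\in S\cup S'$ knows $\bm\omega_i\bm p$ for the $M$ packets of one of the two tuples, and the corresponding vectors $\bm\omega_i$ form a basis. Given the differences, it obtains $M$ independent combinations of $\bm p_*$. It recovers $\bm p_*$ and then all $2M$ packets.
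\end{proof}

\subsection*{\underline{Achievability analysis}}
Apply Lemma~\ref{lem:virtual} $q^{MJ_k}$ times for each group $\Gc_k$. Every group then has a stock of $T=q^{MJ_\Sigma}$ packets. Merge the stocks along a binary tree of depth $\ell$. The stock at the root has $KT(1-\frac1{2M})^\ell$ packets. Broadcast it from one antenna, using $M$ slots per packet.

Each receiver descends from the root to its own group by Lemma~\ref{lem:merge} and decodes by Lemma~\ref{lem:virtual}. The scheme delivers $KTM^2/(M-1)$ symbols in at most
\begin{equation}
KTM\left[\frac1{M-1}+\frac{J_\Sigma}{q}+\Bigl(1-\frac1{2M}\Bigr)^\ell\right]
\end{equation}
slots. Letting $q\to\infty$ gives \eqref{eq:many}. The group sizes affect only the required block length.

\section{Converse}
Throughout this section, $K=2$ and Receiver 0 is a fixed member of $\Gc_2$. It suffices to bound $d_1$ plus a multiple of $d_2$, since the other bounds follow by exchanging the groups.

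\subsection{Proof of the Bound in Theorem~\ref{thm:full}}
Let $\Omega=(W_1,\Hc^n)$. Write $\hb(\cdot\mid\cdot)$ for the differential entropy conditioned additionally on $\Omega$, minus $\log(\pi e)$ per complex scalar. With this normalization, outputs have zero entropy when $W_2$ is also given. Write $\bar I$ for mutual information conditioned on $\Omega$.

The channels in slot $t$ are i.i.d.\ and independent of the input and of the past. Hence, for any collection $U$ of outputs from earlier slots,
\begin{equation}\label{eq:sym}
\hb(y_i(t)\mid U)\quad\text{is the same for all receivers }i .
\end{equation}
For $i\in\Gc_1$, put $r_i=\hb(Y_i^n)$. Fano's inequality and the power constraint give, with $\epsilon_n\to0$,
\begin{align}
n(R_1-\epsilon_n)&\le I(W_1;Y_i^n\mid\Hc^n)\le n\log(1+P)-r_i,\label{eq:f1}\\
n(R_2-\epsilon_n)&\le\bar I(W_2;Y_0^n)=\hb(Y_0^n).\label{eq:f2}
\end{align}
By the chain rule and \eqref{eq:sym},
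\begin{equation}
\hb(Y_0^n)\le\hb(Y_0^n,Y_i^n)\le\sum_t\Bigl[\hb(y_0(t)\mid Y_i^{t-1})+\hb(y_i(t)\mid Y_i^{t-1})\Bigr]=2r_i .
\end{equation}
Thus $R_1+R_2/2\le\log(1+P)$. By Lemma~\ref{lem:lin}, this also gives \eqref{eq:lin} in the case $\kappa=1/2$.

\subsection{Proof of the Bound in Theorem~\ref{thm:lin}}
Suppose that $J_1\ge M$, and let $1,\dots,M$ be members of $\Gc_1$. Given a linear scheme, we follow only the contribution of $\bm u_2$. Let $\mathcal X_t\subseteq\CC^{1\times m_2}$ be the row space of $\bm V_2(t)$, and define
\begin{equation}
\bm v_{i,t}=\bm h_i(t)\bm V_2(t),\qquad
\mathcal Y_i^t=\operatorname{span}\{\bm v_{i,s}:s\le t\},\qquad
\mathcal Z^t=\mathcal X_1+\dots+\mathcal X_t .
\end{equation}
Put $\mathcal Y_i=\mathcal Y_i^n$ and $e_i=\dim\mathcal Y_i$. The following four facts hold almost surely.
\begin{itemize}
\item The vectors $\bm v_{0,t}$ span $\CC^{1\times m_2}$, since Receiver 0 decodes $\bm u_2$.
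\item For $1\le i\le M$, we have $m_1+e_i\le n$. Indeed, Receiver $i$ obtains from $n$ outputs both $\bm u_1$ and, after subtracting it, $e_i$ independent combinations of $\bm u_2$.
\item The vectors $\bm v_{1,t},\dots,\bm v_{M,t}$ span $\mathcal X_t$. Hence $\sum_{i=1}^M\mathcal Y_i=\mathcal Z^n=\CC^{1\times m_2}$.
\item If $\mathcal X_t\not\subseteq\mathcal Y_i^{t-1}$, then $\bm v_{i,t}\notin\mathcal Y_i^{t-1}$, since $\bm h_i(t)$ is independent of both spaces.
\end{itemize}
Fix such a realization, and define the sets of slots
\begin{equation}
\mathcal T_i=\{t:\mathcal X_t\not\subseteq\mathcal Y_i^{t-1}\},\qquad
\mathcal T=\{t:\mathcal X_t\not\subseteq\mathcal Z^{t-1}\}.
\end{equation}
Then $|\mathcal T_i|=e_i$ and $\mathcal T\subseteq\mathcal T_i$. Each slot adds at most $M$ dimensions to $\mathcal Z^t$, so $|\mathcal T|\ge m_2/M$. Let
\begin{equation}
\mathcal U_i=\operatorname{span}\{\bm v_{0,t}:t\notin\mathcal T_i\},\qquad
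\mathcal U=\operatorname{span}\{\bm v_{0,t}:t\notin\mathcal T\}.
\end{equation}
By construction, $\mathcal U_i\subseteq\mathcal Y_i\cap\mathcal U$. Adding the $e_i$ vectors $\bm v_{0,t}$, $t\in\mathcal T_i$, to $\mathcal U_i$ gives the whole space. Thus $\dim\mathcal U_i\ge m_2-e_i$, and
\begin{equation}\label{eq:a}
\dim(\mathcal Y_i+\mathcal U)-\dim\mathcal U\le e_i-\dim\mathcal U_i\le2e_i-m_2 .
\end{equation}
Next, $\mathcal Y_1+\mathcal U$ is spanned by $\mathcal Y_1$ and the vectors $\bm v_{0,t}$ with $t\in\mathcal T_1\setminus\mathcal T$. Therefore
\begin{equation}\label{eq:b}
\dim(\mathcal Y_1+\mathcal U)\le2e_1-m_2/M .
\end{equation}
Start from $\mathcal Y_1+\mathcal U$ and add $\mathcal Y_2,\dots,\mathcal Y_M$ one at a time. We reach the whole space, so \eqref{eq:a} and \eqref{eq:b} give
\begin{equation}
m_2\le2e_1-\frac{m_2}M+\sum_{i=2}^M(2e_i-m_2).
\end{equation}
It follows that $(M+1/M)\,m_2\le2\sum_ie_i\le2M(n-m_1)$. This is the bound $m_1+\kappa(M,J_1)\,m_2\le n$.

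\subsection{Proof of Theorem~\ref{thm:all}}
Let $M=2$, let $1,2\in\Gc_1$, and write $Z^t=(Y_1^t,Y_2^t)$. We keep the notation of Section VI-A. In place of the subspace $\mathcal U$, we use conditionally independent copies, a device introduced by Zhang and Yeung \cite{ZY} for proving information inequalities.

For each $t$, draw $\tilde{\bm x}(t)$ from the conditional law of $\bm x(t)$ given $(W_1,\Hc^{t-1},Z^{t-1})$, using new independent randomness. Set $\tilde y(t)=\bm h_0(t)\tilde{\bm x}(t)+\tilde z(t)$ with new independent noise, and let $\tilde Y^t$ collect the first $t$ copies. The construction has two properties:
\begin{itemize}
\item[(i)] Given $(\Omega,Z^n)$, the copies are independent of each other and of $Y_0^n$, and the law of $\tilde y(t)$ depends only on $(\Omega,Z^{t-1})$.
\item[(ii)] The variables $\tilde y(t)$ and $y_0(t)$ have the same joint law with $(\Omega,Z^{t-1},\tilde Y^{t-1})$.
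\end{itemize}
For (ii), note that given $(W_1,\Hc^{t-1},Z^{t-1})$, both $\bm x(t)$ and $\tilde{\bm x}(t)$ are independent of the earlier copies and of the present and future channels. Define
\begin{equation}
\zeta=\hb(Z^n),\qquad \phi=\sum_t\hb(y_0(t)\mid Z^{t-1}),\qquad \Lambda=\bar I(\tilde Y^n;Z^n).
\end{equation}
By (i) and (ii), $\hb(\tilde Y^n\mid Z^n)=\phi$, so $\hb(\tilde Y^n)=\Lambda+\phi$. By the chain rule and \eqref{eq:sym}, $\zeta\le2\phi$.

We bound $\hb(Y_0^n)$ in two ways. First, let $\bm H$ be the $2\times2$ matrix with rows $\bm h_1(t)$ and $\bm h_2(t)$. Subtracting $\bm h_0(t)\bm H^{-1}(y_1(t),y_2(t))^{\mathsf T}$ from $y_0(t)$ leaves only noise. Hence
\begin{equation}\label{eq:c}
\hb(Y_0^n)\le\hb(Z^n,Y_0^n)\le\zeta+nc,\qquad c=\E\log\bigl(1+\|\bm h_0(t)\bm H^{-1}\|^2\bigr).
\end{equation}
The constant $c$ does not depend on $P$. It is finite because $\|\bm H^{-1}\|\le\|\bm H\|_{\mathrm F}/|\det\bm H|$ and $\log|\det\bm H|$ is integrable. Second,
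\begin{equation}\label{eq:d}
\hb(Y_0^n)=\bar I(Y_0^n;\tilde Y^n)+\hb(Y_0^n\mid\tilde Y^n)
\le\Lambda+\sum_t\hb(y_0(t)\mid\tilde Y^{t-1})=2\Lambda+\phi .
\end{equation}
The inequality uses (i) and data processing. The last equality uses (ii), by which the sum equals $\hb(\tilde Y^n)$.

It remains to bound $\Lambda$. For $i=1,2$, property (ii) and \eqref{eq:sym} give
\begin{equation}
\bar I(\tilde Y^n;Z^n\mid Y_i^n)\le\sum_t\hb(\tilde y(t)\mid Y_i^{t-1})-\phi=r_i-\phi .
\end{equation}
Since $\bar I(\tilde Y^n;Y_1^n)\le\bar I(Y_1^n;Y_2^n)+\bar I(\tilde Y^n;Y_1^n\mid Y_2^n)$, we obtain
\begin{align}
\Lambda&\le\bar I(Y_1^n;Y_2^n)+\bar I(\tilde Y^n;Z^n\mid Y_1^n)+\bar I(\tilde Y^n;Z^n\mid Y_2^n)\notag\\
&\le(r_1+r_2-\zeta)+(r_1+r_2-2\phi).
\end{align}
Substituting in \eqref{eq:d} and using $\phi\ge\zeta/2$ yields
\begin{equation}
\hb(Y_0^n)\le4(r_1+r_2)-2\zeta-3\phi\le4(r_1+r_2)-\tfrac72\zeta .
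\end{equation}
With \eqref{eq:c}, this gives $\frac92\hb(Y_0^n)\le4(r_1+r_2)+\frac72nc$. Finally, \eqref{eq:f1} and \eqref{eq:f2} imply
\begin{equation}
R_1+\tfrac9{16}R_2\le\log(1+P)+\tfrac7{16}c ,
\end{equation}
which proves the theorem.

\section{Conclusion}
With delayed CSIT, two multicast groups have the same DoF region as two single users once the transmitter has more antennas than either group has members. With one antenna fewer, we found the exact loss for linear schemes, and with two antennas we showed that no code avoids a loss. Larger groups never remove the gain over time sharing, and with many groups the full $M$ DoF are approached. The exact region for groups larger than $M$, the optimality of linear schemes at $M=\max\{J_1,J_2\}$, and the exact region for three or more groups remain open.

\appendices
\section{Proof of Lemma~\ref{lem:lin}}
Divide the input in slot $t$ by $\max\{1,\|[\bm V_1(t),\dots,\bm V_K(t)]\|_{\mathrm F}\}$. The receivers know this factor, so decodability is unaffected, and now $\|\bm x(t)\|^2\le\sum_k\|\bm u_k\|^2$. In the presence of noise, the linear decoder of $i\in\Gc_k$ outputs $\bm u_k+\bm F_i\bm z_i$. Here $\bm z_i$ is its noise vector and $\bm F_i$ is an a.s.\ finite function of $\Hc^n$ that does not depend on $P$.

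Repeating the scheme gives a memoryless channel from $\bm u_k$ to each member of $\Gc_k$. For Gaussian symbols of variance $P'=P/(2\sum_km_k)$, its mutual information is at least $m_k\,\E\log(1+P'/\|\bm F_i\|^2)$. A random Gaussian codebook achieves the minimum of these values over the finitely many members, within the power constraint. By Fatou's lemma, the lower limit of this minimum divided by $\log P$ is at least $m_k$.

\section{Proof of Lemma~\ref{lem:cancel}}
Fix $i\in\mathcal A$. Call a scalar that Receiver $i$ contributes to a pool an \emph{own} scalar. It is \emph{known} if it arose in an exclusive slot and \emph{missing} otherwise.

If $i\in S$, the pool of $S$ consists of own scalars and of outputs from slots whose labels contain $i$. By induction on $|S|$, this pool is a linear function of the own scalars. So is the output of Receiver $i$ in any slot with label $S$. Its outputs in all other slots are either own scalars or belong to stage 0, which is exclusive. It therefore suffices to recover the missing scalars.

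Treat the own scalars as free variables. Let $\bm\Phi_i$ be the matrix that maps the missing scalars to the outputs of Receiver $i$ in the exclusive slots whose labels contain $i$. Its entries are polynomials in the matrices $\bm G_S$ and the channel coefficients. We exhibit values for which $\bm\Phi_i$ is a permutation matrix.

Consider a slot of stage $j$ with label $S\ni i$. On the $J-j+1$ active antennas, let the channels of Receiver $i$ and of the $J-j$ receivers in $\mathcal A\setminus S$ be distinct unit vectors. One transmitted entry is then \emph{delivered} to Receiver $i$, and one is passed unchanged to each pool $S\cup\{l\}$. Taking $\bm G_S$ to be a permutation matrix, we can choose freely which scalars of the pool go to which of these positions.

We deliver missing scalars in the exclusive slots and known scalars in the shared slots. The remaining scalars of each kind are split equally among the sets $S\cup\{l\}$. Under this rule, all pools of one stage whose sets contain $i$ have the same composition, and all counts are integers by the choice of $N$. It is thus enough to check that the total supply of each kind never runs out.

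We count in units of $N/J$. Stage $j<J$ creates $J-j$ units of own scalars, which are known for even $j$ and missing for odd $j$. Stage $j\ge1$ has $j$ units of slots whose labels contain $i$. After the deliveries of an even stage $2k<J$, the number of missing units left is
\begin{equation}\label{eq:miss}
\sum_{s=1}^k\bigl[(J-2s+1)-2s\bigr]=k(J-1-2k)\ge0 .
\end{equation}
After the deliveries of an odd stage $2k+1\le J$, the number of known units left is
\begin{equation}
\sum_{s=0}^k\bigl[(J-2s)-(2s+1)\bigr]=(k+1)(J-1-2k)\ge0 .
\end{equation}
If $J$ is odd, \eqref{eq:miss} vanishes at $2k=J-1$, and no missing scalar is created afterwards. If $J$ is even, \eqref{eq:miss} equals $J/2-1$ at $2k=J-2$, and stage $J-1$ creates one more missing unit. These $J/2$ units, that is, $N/2$ scalars, exactly fill the exclusive slots of stage $J$. The remaining $N/2$ scalars of the last pool are known and fill its shared slots.

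In both cases, every missing scalar is delivered exactly once in an exclusive slot, and every exclusive slot whose label contains $i$ delivers one. Hence $\bm\Phi_i$ is square, and it is a permutation matrix for these values.

It follows that $\prod_{i\in\mathcal A}\det\bm\Phi_i\cdot\prod_S\det\bm G_S$ is a nonzero polynomial. Fix the matrices $\bm G_S$ so that it remains a nonzero polynomial in the channel coefficients. Then all $\bm G_S$ are invertible, and all $\bm\Phi_i$ are a.s.\ invertible. Each receiver subtracts the contribution of its known scalars and inverts $\bm\Phi_i$.

\end{document}
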